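\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\allowdisplaybreaks
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The temperature threshold for Couette flow]{The temperature threshold $\nu^{1/3}$ for the 2D Boussinesq equations around Couette flow in an infinite channel}
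\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Boussinesq system near Couette flow with constant temperature in $\R\times[-1,1]$, with Navier-slip boundary condition and with viscosity and thermal diffusivity both equal to $\nu$. We prove asymptotic stability for Sobolev perturbations $(\om^{in},\theta^{in})$ of size $(\nu^{1/3},\nu^{1/3}|\ln\nu|^{-p})$, where $p$ is an absolute constant. The best earlier temperature exponent was $2/3$. The exponent $1/3$ is optimal in the sense that temperature perturbations of size $M\nu^{1/3}$, $M\ge1$, can produce vorticity of size $M$ in $L^2$. The proof rests on the unknown $\om-\pa_y\theta$, which contains none of the vorticity that buoyancy generates at the linear level.
\end{abstract}
\maketitle

\section{Introduction}

We consider the Boussinesq equations in the channel $\R\times[-1,1]$,
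\begin{equation*}
\begin{cases}
\pa_tv-\nu\Delta v+v\cdot\na v+\na P=\vartheta e_2,\qquad \operatorname{div}v=0,\\
\pa_t\vartheta-\nu\Delta\vartheta+v\cdot\na\vartheta=0.
\end{cases}
\end{equation*}
Here $v$, $\vartheta$ and $P$ are the velocity, temperature and pressure, and $\nu\in(0,1]$ is the common value of the viscosity and the thermal diffusivity. The Couette flow $(y,0)$ with a constant temperature $\vartheta_0$ is a steady state. Put
\[
u=v-(y,0),\qquad\theta=\vartheta-\vartheta_0,\qquad\om=\pa_yu^{(1)}-\pa_xu^{(2)},\qquad\cL=\pa_t+y\pa_x-\nu\Delta.
\]
With the Navier-slip condition for $u$ and the Dirichlet condition for $\theta$, the perturbation solves
\begin{equation}\label{main}
\begin{cases}
\cL\om+u\cdot\na\om=-\pa_x\theta,\qquad \cL\theta+u\cdot\na\theta=0,\\
u=(\pa_y\psi,-\pa_x\psi),\qquad\Delta\psi=\om,\\
(\om,\theta,\psi)|_{y=\pm1}=0,\qquad(\om,\theta)|_{t=0}=(\om^{in},\theta^{in}).
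\end{cases}
\end{equation}
For fixed $\nu$, the usual energy estimates give a unique global strong solution. The transition threshold problem asks how large $(\om^{in},\theta^{in})$ may be, in powers of $\nu$, if the solution is to obey stability estimates that are uniform as $\nu\to0$.

For the Navier--Stokes equations, the size $\nu^{1/3}$ was reached in \cite{MZ} on $\mathbb T\times\R$, in \cite{WZ} on $\mathbb T\times[-1,1]$, and in \cite{CLM} on $\R\times[-1,1]$. For the Boussinesq system on $\mathbb T\times\R$, the work \cite{DWZ} was followed by the thresholds $(\nu^{1/3},\nu^{5/6})$ in \cite{ZZ} and $(\nu^{1/3},\nu^{2/3})$ in \cite{NZ}. On $\R^2$, the threshold $(\nu^{1/3+},\nu^{2/3+})$ is proved in \cite{CWY}. Non-slip channels are treated in \cite{MZZ,LWZ}. With a stably stratified background of Richardson number above $1/4$, which is a different linear problem, the threshold $\nu^{1/3}$ is known \cite{RW}.

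For \eqref{main} itself, the main theorems of Zhang--Zhong--Zi \cite{ZZZ} give $(\nu^{1/3},\nu^{5/6})$. The closest work to ours is that of Chen--Jin--Li--Miao \cite{CJLM}, who obtained $(\nu^{1/3},\nu^{2/3}|\ln\nu|^{-4})$. To our knowledge, no temperature exponent below $2/3$ is known in Sobolev spaces for a constant background temperature. There is a natural reason to expect $2/3$ to be optimal, and this is suggested in \cite{NZ} for $\mathbb T\times\R$. The linear system
\begin{equation}\label{BL}
\cL\om_L=-\pa_x\theta_L,\qquad\cL\theta_L=0,\qquad(\om_L,\theta_L)|_{t=0}=(\om^{in},\theta^{in}),\tag{$\mathrm{Bou_L}$}
\end{equation}
with Dirichlet conditions, turns a temperature of size $\nu^{2/3}$ into a vorticity of size $\nu^{1/3}$, which is the Navier--Stokes threshold. We show that the vorticity produced in this way may be far larger than $\nu^{1/3}$ without affecting stability.

Let $\ell=\ln(e/\nu)$ and $\mathcal M=|D_x|^{1/2}+|D_x|$, and define
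\[
\|f\|_{\cH^m}=\|f\|_{H^m_xH^2_y}+\sup_{R\ge\nu^{1/3}}R^{-1/2}\|\mathbf 1_{|D_x|\le R}f\|_{L^2_xH^2_y}.
\]
The last term is at most $C\|f\|_{L^1_xH^2_y}$.

\begin{theorem}\label{th1}
There are absolute constants $c_0,p,C>0$ with the following property. Let $\nu\in(0,1]$, and let $\om^{in},\theta^{in}$ vanish at $y=\pm1$ and satisfy
\[
\|\om^{in}\|_{\cH^2}\le c_0\nu^{1/3},\qquad\|\theta^{in}\|_{\cH^3}\le c_0\nu^{1/3}\ell^{-p}.
\]
Then the solution of \eqref{main}, with $\Om=\om-\pa_y\theta$, satisfies the stability, enhanced dissipation and inviscid damping estimate
\begin{equation}\label{t1}
\|(\theta,\Om)\|_{L^\infty L^2}+\nu^{1/6}\||D_x|^{1/3}(\theta,\Om)\|_{L^2L^2}+\|\mathcal M(u-\theta e_1)\|_{L^2L^2}\le C\nu^{1/3}.
\end{equation}
Furthermore, for all $t\ge0$,
\begin{align}
&\|(\theta-\theta_L)(t)\|_{L^2}+\nu^{1/3}\|(\om-\om_L)(t)\|_{L^2}\le C\nu^{2/3},\label{t2}\\
&\|\om(t)\|_{L^2}\le C\nu^{1/3}+C\nu^{-1/3}\||D_x|^{1/3}\theta^{in}\|_{L^2},\label{t3}\\
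&\|\theta(t)\|_{L^2}+\nu^{1/3}\|\om(t)\|_{L^2}\le C\nu^{1/3}(1+\nu^{1/3}t)^{-1/4}.\label{t4}
\end{align}
\end{theorem}

The regularity is the same as in \cite{CJLM}. The temperature data admitted there obey $\|\theta^{in}\|_{\cH^3}\lesssim\nu^{5/9}$, so Theorem \ref{th1} covers them for small $\nu$. The next result shows that the exponent cannot be lowered again.

\begin{theorem}\label{th2}
There are $\nu_0,c_2>0$ such that, for all $\nu\le\nu_0$ and $M\ge1$, some solution of \eqref{main} with $\om^{in}=0$ and $\|\theta^{in}\|_{\cH^3}\le M\nu^{1/3}$ satisfies $\sup_t\|\om(t)\|_{L^2}\ge c_2M$.
\end{theorem}

\begin{corollary}
Take the supremum of $\|\om\|_{L^\infty L^2}$ over all data with $\|\om^{in}\|_{\cH^2}\le c_0\nu^{1/3}$ and $\|\theta^{in}\|_{\cH^3}\le\nu^{\gamma_0}$. As $\nu\to0$, it tends to $0$ if $\gamma_0>1/3$, stays away from $0$ if $\gamma_0=1/3$, and tends to $\infty$ if $\gamma_0<1/3$.
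\end{corollary}

\begin{remark}
We determine the temperature exponent, but we do not know whether the factor $\ell^{-p}$ can be removed. Theorem \ref{th2} concerns transient growth of the vorticity in $L^2$, for data spread out in $x$. It does not assert a secondary instability, and we do not address the optimality of the vorticity exponent. The proof of Theorem \ref{th1} uses both the equality of the two diffusivities and the unboundedness of the channel.
\end{remark}

\textbf{The Main Ideas and Outline.}
As in the quasi-linear method of \cite{WZ,NZ,CLM,CJLM}, we write $(\om,\theta)=(\om_L,\theta_L)+(\om_e,\theta_e)$. With $\cD=\cL+u_L\cdot\na$, the error solves
\begin{equation}\label{Be}
\begin{cases}
\cD\om_e=-\pa_x\theta_e-u\cdot\na\om_L-u_e\cdot\na\om_e,\\
\cD\theta_e=-u\cdot\na\theta_L-u_e\cdot\na\theta_e,
\end{cases}\tag{$\mathrm{Bou_e}$}
\end{equation}
with zero initial and boundary data. Three points go beyond this scheme.

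\medskip\noindent\textbf{I. The good unknown.}
Let $\{f,g\}=\pa_yf\,\pa_xg-\pa_xf\,\pa_yg$, so that $u\cdot\na g=\{\psi,g\}$, and set
\[
\Om=\om-\pa_y\theta,\qquad w=(q,u^{(2)})=u-\theta e_1.
\]
Differentiating the temperature equation gives $(\cL+u\cdot\na)\pa_y\theta=-\pa_x\theta-\{u^{(1)},\theta\}$. Thus $\pa_y\theta$ is forced by $-\pa_x\theta$, just as $\om$ is. Since $\{\theta,\theta\}=0$, we obtain
\begin{equation}\label{good}
(\cL+u\cdot\na)\Om=\{q,\theta\},\qquad(\cL+u\cdot\na)\pa_x\theta=\{u^{(2)},\theta\}.
\end{equation}
No linear coupling is left. Moreover, $w$ has curl $\Om$ and divergence $-\pa_x\theta$, so it is one derivative smoother than $(\Om,\pa_x\theta)$. The large part $\pa_y\theta$ of the vorticity vanishes at vertical frequency zero, which is exactly where echoes are triggered. Other combinations of $\om$ and $\theta$ have been used to absorb buoyancy, see \cite{HKR,MSZ}.

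\medskip\noindent\textbf{II. The loss of a horizontal derivative.}
The terms $\pa_xw_e\,\pa_y\theta_L$ and $u^{(1)}_L\pa_x$ are of order one in $x$, and $\pa_y\theta_L$ is only logarithmically small. We recover the derivative by showing that solutions of $\cD f=F$ gain $|D_x|^{1/2}$ in $L^2_{t,x}H^{-1/2}_y$. The proof uses a multiplier of the type found in \cite{BGM,DWZ,BHIW}, spread over all vertical scales and cut off at the walls. The remaining reaction terms are controlled by the $t^{-1/2}$ decay of sheared functions in $L^\infty_xL^2_y$. Related decay in unbounded domains is exploited in \cite{LLZ,CLM}.

\medskip\noindent\textbf{III. The boundary.}
The function $\Om_e$ does not vanish on the walls. We write $\theta_e=(1-y^2)g+\theta_c$, where $g$ vanishes on the walls and $\theta_c$ is one derivative smoother. Then $\om_e-\pa_y((1-y^2)g)$ satisfies the Dirichlet condition.

\medskip
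Section \ref{s2} treats \eqref{BL}, and Section \ref{s3} treats the operator $\cD$. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s4} and \ref{s5}.

\medskip\noindent\textbf{Notations.}
We write $A\lesssim B$ for $A\le CB$, and $A\la B$ for $A\le C\ell^CB$, with $C$ absolute. Set
\begin{gather*}
I=(-1,1),\qquad\rho=1-y^2,\qquad\Gamma=\pa_y+t\pa_x,\qquad\Lambda=e/\nu,\qquad s=\tfrac12+\tfrac1{4\ell},\\
T=\nu^{-1/3},\qquad\tau=\jb{t/T},\qquad t_*=\min\{\jb t,T\},\qquad\gamma=(t_*/T)^{1/3}\in[T^{-1/3},1].
\end{gather*}
The Fourier transform in $x$ is $f_k$, and $\|\cdot\|$ is the $L^2$ norm, in $y$ or in $(x,y)$. For a function on $I$, $\widehat f(\xi)$ is the Fourier transform of its extension by zero. For $0\le r\le1$, $H^{-r}$ is the dual of $H^r=H^r(I)$. Its norm is equivalent to $\|\jb\xi^{-r}\widehat f\|$. We shall use
\begin{equation}\label{sob}
\|f\|_{L^\infty}\la\|f\|_{H^s},\qquad\|fg\|_{H^s}\lesssim\ell^{1/2}\|f\|_{H^s}\|g\|_{H^s},\qquad\jb\xi^{2s-2}\lesssim\jb\xi^{-1}\mathbf 1_{|\xi|\le\Lambda}+\nu.
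\end{equation}

In Sections \ref{s2}--\ref{s4} we assume that
\begin{equation}\label{data}
\begin{gathered}
\|\om^{in}\|_{\cH^2}\le\e=c\nu^{1/3},\qquad\|\theta^{in}\|_{\cH^3}\le\kappa\e,\\
\kappa=c_1\ell^{-p},\qquad\e T^{5/6}=c\nu^{1/18}\le\kappa,
\end{gathered}
\end{equation}
where $0<c,c_1\le\frac12$. No implicit constant depends on $c$, $c_1$ or $p$. We first choose $p$ large and $c_1$ small, so that each of the finitely many quantities that are $\la\kappa^{1/8}$ is as small as needed. We then choose $c$ small, which also ensures the last inequality in \eqref{data} for all $\nu\in(0,1]$. Theorem \ref{th1} will hold with $c_0=cc_1$.

\section{Estimates for the linear system \texorpdfstring{\eqref{BL}}{(BouL)}}\label{s2}

We begin with the multiplier. Let
\begin{gather*}
\lambda_k=\nu+\nu^{1/3}|k|^{2/3}+\nu k^2,\qquad\delta_k=\Big(\frac{\nu}{\nu+|k|}\Big)^{1/3},\qquad\chi_k(y)=\min\Big\{1,\frac{(1-|y|)_+}{\delta_k}\Big\},\\
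j_k(\xi)=\arctan(\delta_k\xi)+\int_1^\infty\arctan(\xi/R)\big(R^{-1/2}+\ell^{-1}\mathbf 1_{R\le\Lambda}\big)\frac{dR}R.
\end{gather*}
Then $|j_k|\le2\pi$ and
\begin{equation}\label{jp}
\delta_k\jb{\delta_k\xi}^{-2}+\jb\xi^{-3/2}+\ell^{-1}\jb\xi^{-1}\mathbf 1_{|\xi|\le\Lambda}\lesssim j_k'(\xi)\lesssim\jb\xi^{-1}.
\end{equation}
Define
\begin{gather*}
J_k=\operatorname{sgn}(k)\chi_kj_k(D_y)\chi_k,\\
\cG_k(f)=|k|\int j_k'|\widehat{\chi_kf}|^2d\xi,\qquad\cV_k(f)=\nu\|\pa_yf\|^2+\nu k^2\|f\|^2.
\end{gather*}
The operator $J_k$ is self-adjoint on $L^2(I)$ and preserves $H^1_0$. Plancherel's theorem gives $2\operatorname{Re}\jb{ikyf,J_kf}=\cG_k(f)$.

\begin{lemma}\label{mult}
For $f\in H^1_0(I)$,
\begin{gather}
\lambda_k\|f\|^2+|k|\|f\|_{H^{-3/4}}^2+\ell^{-1}|k|\|f\|_{H^{s-1}}^2\lesssim\cG_k(f)+\cV_k(f),\label{coer}\\
|k|\|(1-\chi_k)f\|_{H^{s-1}}^2\lesssim\ell\,\cV_k(f),\qquad\cV_k(J_kf)\lesssim\cV_k(f)+\lambda_k\|f\|^2.\label{layer}
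\end{gather}
If $|k|\le\Lambda$, then $\|J_kf\|_{H^{-s}}\lesssim\ell^2\|f\|_{H^{-s}}$.
\end{lemma}

\begin{proof}
The function $F=(1-\chi_k)f$ lives within distance $\delta_k$ of the walls. Hence $\|F\|\lesssim\delta_k\|\pa_yf\|$ and $|\widehat F|\lesssim\delta_k^{3/2}\|\pa_yf\|$. Since $|k|\delta_k^3\le\nu$ and $\lambda_k\sim\nu\delta_k^{-2}+\nu k^2$, the left side of \eqref{coer} for $F$ is $\lesssim\cV_k(f)$, by \eqref{sob}. This includes the first bound in \eqref{layer}.

Hardy's inequality gives $\|\pa_y(\chi_kf)\|\lesssim\|\pa_yf\|$. By \eqref{jp} and \eqref{sob},
\[
\nu\delta_k^{-2}\lesssim|k|j_k'+\nu\jb\xi^2,\qquad\jb\xi^{-3/2}\lesssim j_k',\qquad\jb\xi^{2s-2}\lesssim\ell j_k'+\nu.
\]
So the left side of \eqref{coer} for $\chi_kf$ is $\lesssim\cG_k(f)+\cV_k(f)$. The second bound in \eqref{layer} follows from $\|\pa_yJ_kf\|\lesssim\delta_k^{-1}\|f\|+\|\pa_y(\chi_kf)\|$.

Finally, $|\widehat\chi_k|\lesssim\min\{\jb\xi^{-1},\delta_k^{-1}\xi^{-2}\}$, so $\|\chi_k\|_{H^s(\R)}\lesssim\ell^{1/2}$ for $|k|\le\Lambda$. By \eqref{sob}, which also holds on $\R$, multiplication by $\chi_k$ has norm $\lesssim\ell$ on $H^{\pm s}(\R)$.
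\end{proof}

Let $\cL_k=\pa_t+iky-\nu(\pa_y^2-k^2)$. Below, $\sigma>0$ is an absolute constant that may decrease from line to line.

\begin{lemma}\label{cou}
If $\cL_kf=\nu(\pa_yF_1+F_2)$ and $f|_{y=\pm1}=0$, then
\[
\int_0^\infty(\cG_k+\cV_k)(f)\,dt\lesssim\|f(0)\|^2+\nu\int_0^\infty\|(F_1,F_2)\|^2dt.
\]
If $F_1=F_2=0$, then $\|f(t)\|\lesssim e^{-\sigma\lambda_kt}\|f(0)\|$.
\end{lemma}

\begin{proof}
By Lemma \ref{mult},
\begin{equation}\label{visc}
\nu|\jb{(\pa_y^2-k^2)f,J_kf}|\le\cV_k(f)^{1/2}\cV_k(J_kf)^{1/2}\le\tfrac18\cG_k(f)+C\cV_k(f).
\end{equation}
For $C_1$ large we therefore have
\[
\frac d{dt}\jb{(J_k+C_1)f,f}+\tfrac12(\cG_k+\cV_k)(f)\lesssim\nu\|(F_1,F_2)\|^2.
\]
Both claims follow from this and \eqref{coer}.
\end{proof}

Put $D_k(t)=e^{-\sigma\lambda_kt/\ell}$. Since $\jb kt\lesssim\Lambda\lambda_kt$, factors $\ln(2+\jb kt)$, $\jb{kt}^{1/\ell}$ and powers of $\jb{\lambda_kt}$ can be absorbed into $D_k$ in any $\la$ estimate.

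\begin{lemma}\label{gam}
Let $\cL_kf=0$ with $f|_{y=\pm1}=0$, and let $m=\|f(0)\|_{H^2}$. Then $\|\Gamma f(t)\|\le m$ and
\[
\|\Gamma f\|_{L^\infty}+\|\rho^{1/2}\Gamma^2f\|\la D_km,\qquad\nu\int_0^\infty\|\Gamma^2f\|^2dt\la m^2.
\]
\end{lemma}

\begin{proof}
The operator $\Gamma=\pa_y+ikt$ commutes with $\cL_k$. For $t>0$ the equation gives $\pa_y^2f=0$ on the walls. So $h=\Gamma f$ satisfies $\pa_yh=ikth$ and $\Gamma h=2ikth$ there. In particular $\pa_y|h|^2=0$ on the walls. The energy identity and the maximum principle for $|h|^2$ give
\[
\|h(t)\|^2+2\nu\int_0^t\|\pa_yh\|^2\le m^2,\qquad\|h(t)\|_{L^\infty}\lesssim e^{-\nu k^2t}m.
\]
Next, since $\rho''<0$,
\[
\Big(\frac d{dt}+2\nu k^2\Big)\int\rho|\Gamma h|^2\le\nu\int\rho\,\pa_y^2|\Gamma h|^2\le2\nu\sum_\pm|\Gamma h(\pm1)|^2\lesssim\nu k^2t^2\|h\|_{L^\infty}^2.
\]
Hence $\|\rho^{1/2}\Gamma h\|\lesssim\jb{\lambda_kt}^{3/2}e^{-\nu k^2t}m$. These bounds prove the first estimate when $|k|\ge\nu^{-1/2}$ or $\lambda_kt\le C\ell$.

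In the remaining case, apply the decay in Lemma \ref{cou} to $f$ and to $\pa_tf$. This gives $\|f\|_{H^2}\lesssim\Lambda^Ce^{-\sigma\lambda_kt}m$, which suffices when $\lambda_kt\ge C\ell$ with $C$ large. The last estimate follows from $\Gamma h=\pa_yh+ikth$ and $\int\nu k^2t^2D_k^2\,dt\la1$.
\end{proof}

As in \cite{CJLM}, let $\alpha_L=\om_L+t\pa_x\theta_L$. It solves $\cL\alpha_L=0$ with Dirichlet condition and initial value $\om^{in}$. Thus $\Om_L=\alpha_L-\Gamma\theta_L$. Set
\[
a_k=\|\om^{in}_k\|_{H^2},\qquad b_k=\|\theta^{in}_k\|_{H^2},\qquad n_k=a_k+\jb kb_k.
\]
We call $F(t,x,y)$ a \emph{profile} if
\[
\|F_k\|_{L^\infty}+\|\rho^{1/2}\Gamma F_k\|\la D_km_k\quad\text{for some $m$ with }\|\jb k^2m_k\|_{L^2_k}\lesssim\e.
\]
By Lemma \ref{gam}, $\alpha_L$ is a profile, and so is $\kappa^{-1}$ times each of
\[
\theta_L,\qquad\pa_x\theta_L,\qquad\Gamma\theta_L,\qquad\theta_L/\rho,\qquad t_*^{-1}t\pa_x\theta_L.
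\]
For $\theta_L/\rho$, apply to $h=e^{ikty}\theta_{L,k}$ the Hardy inequality $\|\rho^{1/2}(h/\rho)'\|\lesssim\|\rho^{1/2}h''\|+\|h'\|$. For the last function, use $|k|t/t_*\le|k|+|k|^{1/3}\lambda_kt$. By Cauchy--Schwarz, for $m$ as above and $j=0,1$,
\begin{equation}\label{env}
\||k|^jD_km_k\|_{L^2_k}\la\e\tau^{-3j/2},\qquad\||k|^jD_km_k\|_{L^1_k}\la\e\tau^{-3j/2-3/4}.
\end{equation}
This gives the $L^2$ and $L^\infty$ bounds for profiles that we use without further comment.

\begin{lemma}\label{prof}
If $F$ is a profile, then
\begin{gather}
\|\pa_xF\|_{L^\infty_xL^2_y}\la\e\jb t^{-1/2}\tau^{-3/2},\qquad\|\gamma^{-1}t\pa_xF\|_{L^2_tL^\infty_xL^2_y}\la\e T,\label{disp}\\
\sup_z\Big|\int_{-1}^zF_k\,dy\Big|\la\jb{kt}^{-1}D_km_k,\qquad|k|\int_0^\infty\|F_k\|_{H^{s-1}}^2dt\la m_k^2.\label{osc}
\end{gather}
Moreover, with $\Xi=t\pa_x\theta_L$,
\begin{gather}
\|\gamma^{-1}t\pa_x\alpha_L\|_{L^2_tL^\infty_xL^2_y}\lesssim\e T,\label{free}\\
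\|\gamma^{-1}\Xi\|_{L^2_tW^{1,\infty}_xL^2_y}+\|\gamma^{-2}\Xi\|_{L^\infty_tW^{1,\infty}_xH^s_y}\la\kappa.\label{Xi}
\end{gather}
\end{lemma}

\begin{proof}
For an interval $I'=(y_1,y_2)$ and a real function $f$, we have
\[
t\pa_x\int_{I'}f^2dy=2\int_{I'}f\,\Gamma f\,dy-[f^2]_{y_1}^{y_2}.
\]
For $t\ge2$ take $f=\pa_xF$ and $I'=\{|y|<1-1/t\}$, and integrate in $x$. Estimating $I\setminus I'$ directly, we get
\[
t\|f\|_{L^\infty_xL^2_y}^2\lesssim\|f\|_{L^\infty}^2+\|f\|_{L^\infty_yL^2_x}^2+(\ln t)^{1/2}\|f\|_{L^\infty_yL^2_x}\|\rho^{1/2}\Gamma f\|.
\]
The first bound in \eqref{disp} follows from \eqref{env}, and for $t\le2$ it is immediate. The second follows because $\gamma^{-2}t\le T+t$.

If $f$ vanishes on the walls, the same identity with $I'=I$ gives
\begin{equation}\label{KS}
t\|f\|_{L^\infty_xL^2_y}^2\le2\|f\|\|\Gamma f\|.
\end{equation}
Apply this to the part of $\pa_x\alpha_L$ with $|k|\sim2^j$, $j\in\mathbb Z$. Use the decay in Lemma \ref{cou} for $\|f\|$, and the first bound of Lemma \ref{gam} for $\|\Gamma f\|$. The contribution to \eqref{free} is $\lesssim T(2^{j/3}+2^{2j/3})\|a_k\|_{L^2(|k|\sim2^j)}$. Summing in $j$ proves \eqref{free}.

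Now apply \eqref{KS} to $\pa_x^j\theta_L$ for $j=1,2,3$, and write $\pa_y\Xi=t\pa_x\Gamma\theta_L-t^2\pa_x^2\theta_L$. We find
\[
\|\Xi\|_{W^{1,\infty}_xL^2_y}\la\kappa\e t^{1/2}\tau^{-3/2},\qquad\|\Xi\|_{W^{1,\infty}_xH^1_y}\la\kappa\e\jb t^{3/2}\tau^{-3/2}.
\]
By interpolation $\|\Xi\|_{W^{1,\infty}_xH^s_y}\la\kappa\e t_*$. Since $t_*\gamma^{-2}\le T$, \eqref{Xi} follows.

For \eqref{osc}, write $iktF_k=\Gamma F_k-\pa_yF_k$ at distance more than $\jb{kt}^{-1}$ from the walls, and use the $L^\infty$ bound on the rest of $I$. This proves the first estimate, and hence $\|F_k\|_{H^{-1}}\la\jb{kt}^{-1}D_km_k$. Interpolation with $L^2$ gives $\|F_k\|_{H^{s-1}}\la\jb{kt}^{-1/2}D_km_k$, which implies the second.
\end{proof}

We turn to the velocity. For a function $a$ on $I$, let $\|a\|_*$ be the infimum of
\[
\int\min\{\jb\zeta,\nu^{-1/2}\}|\widehat{\tilde a}(\zeta)|\,d\zeta
\]
over all extensions $\tilde a$ of $a$ to $\R$. Put
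\[
U_1=\|ku^{(1)}_{L,k}\|_{L^1_kL^\infty_y},\qquad U_2=\|\jb ku^{(2)}_{L,k}\|_{L^1_kL^\infty_y},\qquad U_3=\int\|u^{(1)}_{L,k}\|_*\,dk.
\]
Note that $|\pa_yu_L^{(2)}|+|u_L^{(2)}/\rho|\lesssim U_1$.

\begin{proposition}\label{vel}
We have
\begin{gather}
U_2+\|\pa_xq_L\|_{L^\infty}+\|\rho^{-1/2}u_L^{(2)}\|_{L^1_kL^\infty_y}+\|\rho^{-1}u_L^{(2)}\|_{L^1_kL^2_y}\la\e\jb t^{-1}\tau^{-1/2},\label{v1}\\
\|\pa_yq_L\|_{L^\infty}\la\e\tau^{-3/4},\qquad\|\jb k^{1/3}\pa_yu_L^{(1)}\|_{L^1_kL^\infty_y}+\kappa^{-1}\|\na\theta_L\|_{L^\infty}\la\e\jb t\tau^{-7/4},\label{v2}\\
\|U_1\|_{L^1_t}+\|t_*U_2\|_{L^1_t}+\nu^{-1/2}\|\gamma^2U_2\|_{L^2_t}+\|U_3\|_{L^\infty_t}\la\kappa,\label{v3}\\
\|\tau^{-1}\jb{D_x}\Gamma\psi_L\|_{L^2_{t,x}H^s_y}+\|\tau^{-1}\rho\,\Gamma q_L\|_{L^2_{t,x}H^s_y}\la\e.\label{v4}
\end{gather}
\end{proposition}

\begin{proof}
We work at a fixed frequency $k$, and write $\Delta_D^{-1}$ for the Dirichlet inverse of $\pa_y^2-k^2$.

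\textbf{Step 1: Pointwise bounds.}
For $\phi\in H^1_0$,
\[
\mathcal N(\phi):=\|\rho^{-1/2}\phi\|_{L^\infty}+\|\rho^{-1}\phi\|\lesssim\min\{\|\pa_y\phi\|,\|\Gamma\phi\|\}.
\]
If $f$ vanishes on the walls, expanding $(ikt)^2=(\Gamma-\pa_y)^2$ gives
\[
-k^2\jb t^2\Delta_D^{-1}f=f+\Delta_D^{-1}(\Gamma^2f-2\pa_y\Gamma f).
\]
By \eqref{A2}, $(1+k^2\jb t^2)\mathcal N(\Delta_D^{-1}f)\lesssim\|\Gamma f\|+\|\rho\Gamma^2f\|$. Since $u^{(2)}_L=-ik\Delta_D^{-1}\alpha_L-k^2t\Delta_D^{-1}\theta_L$, Lemma \ref{gam} yields
\[
\mathcal N(u^{(2)}_{L,k})\la D_k\Big(\frac{|k|a_k}{1+k^2\jb t^2}+\frac{b_k}{\jb t}\Big),\qquad\int\jb k\mathcal N(u^{(2)}_{L,k})\,dk\la\frac{\e}{\jb t^{3/2}}+\frac{\kappa\e}{\jb t\tau^{3/4}}.
\]
By \eqref{A3}, \eqref{osc} and the identity $\pa_yq=\Om+iku^{(2)}$,
\begin{equation}\label{qk}
\|q_{L,k}\|_{L^\infty}\la\jb{kt}^{-1}D_kn_k,\qquad\|\pa_yq_{L,k}\|_{L^\infty}\la D_kn_k.
\end{equation}
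Together with $u_L^{(1)}=q_L+\theta_L$, $\pa_y=\Gamma-ikt$ and \eqref{env}, these prove \eqref{v1} and \eqref{v2}. They also bound the first three terms in \eqref{v3} by $\kappa\e T+\e T^{5/6}\lesssim\kappa$, up to logarithms.

Cauchy--Schwarz gives $\|a\|_*\lesssim\nu^{-1/4}\|a\|_{H^1}$. Applying the same argument to $e^{ikty}\theta_{L,k}$ gives $\|\theta_{L,k}\|_*\lesssim(|k|t+\nu^{-1/4})\|\Gamma\theta_{L,k}\|$. Hence $U_3\la\kappa\e T+\e T^{3/4}\lesssim\kappa$.

\textbf{Step 2: Proof of \eqref{v4}.}
We omit the subscripts $L$ and $k$. We have $(\pa_y^2-k^2)\Gamma\psi=\Gamma\Om+\pa_y\Gamma\theta$, and $\Gamma\psi=q$ on the walls. The solution of the homogeneous equation with these boundary values has $H^s$ norm $\lesssim\jb k^{1/4}\|q\|_{L^\infty}$. Moreover, $Q=\rho\Gamma q-\rho'\Gamma\psi$ satisfies
\[
\pa_yQ=\rho\Gamma\Om+(k^2\rho-\rho'')\Gamma\psi-\rho'\Gamma\theta,\qquad Q(-1)=-2q(-1).
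\]
Therefore \eqref{A2} gives
\[
\jb k\|\Gamma\psi\|_{H^s}+\|\rho\Gamma q\|_{H^s}\lesssim\jb k^{9/4}Z_k,\qquad Z_k:=\|\rho\Gamma\Om\|_{H^{s-1}}+\|\Gamma\theta\|_{H^{s-1}}+\|q\|_{L^\infty}.
\]
By Lemma \ref{gam} and \eqref{qk}, $Z_k\la n_k$.

We claim that also $|k|\int Z_k^2\,dt\la n_k^2$. For the last two terms of $Z_k$ this follows from \eqref{osc} and \eqref{qk}. For the first, $h=\Gamma\Om$ satisfies
\[
\cL_k(\rho h)=-2\nu\pa_y(\rho'h)+\nu\rho''h,\qquad\nu\int\|h\|^2dt\la n_k^2,
\]
so Lemma \ref{cou} and \eqref{coer} apply to $\rho h$.

Thus the square of the left side of \eqref{v4} is $\la\int\jb k^{9/2}\min\{|k|^{-1},T\}n_k^2\,dk$. This is $\la\e^2$ by the definition of $\cH^m$.
\end{proof}

\section{Preliminaries for the linearized equation of the system \texorpdfstring{\eqref{Be}}{(Boue)}}\label{s3}

Space-time norms are now taken over an interval $(0,t_1)$, and all constants are independent of $t_1$. Define
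\begin{align*}
\|f\|_E&=\|f\|_{L^\infty L^2}+\nu^{1/2}\|f\|_{L^2H^1}+\nu^{1/6}\||D_x|^{1/3}f\|_{L^2L^2},\\
\|f\|_X&=\|f\|_E+\|\gamma|D_x|^{1/2}f\|_{L^2_{t,x}H_y^{-3/4}}+\ell^{-1/2}\|\gamma|D_x|^{1/2}f\|_{L^2_{t,x}H_y^{s-1}},\\
\|f\|_Y&=\|f\|_E+\ell^{-3}\|\gamma|D_x|^{1/2}f\|_{L^2_{t,x}H_y^{-s}},\\
\|F\|_N&=\sup\Big\{\Big|\int\jb{F,\varphi}\,dt\Big|:\ \varphi|_{y=\pm1}=0,\ \|\varphi\|_Y\le1\Big\}.
\end{align*}
Then $\|f\|_Y\lesssim\|f\|_X$. Using Hardy's inequality for the term $F/\rho$, we also have
\begin{equation}\label{N}
\begin{gathered}
\|F\|_N\le\|F\|_{L^1L^2},\qquad\||D_x|^{1/3}F\|_N\le T^{1/2}\|F\|_{L^2L^2},\\
\|\pa_yF\|_N+\|F/\rho\|_N\lesssim\nu^{-1/2}\|F\|_{L^2L^2}.
\end{gathered}
\end{equation}

We use the following commutator theorem of Calder\'on and Coifman--Meyer \cite{CM}. If $|m^{(n)}(\xi)|\le C_n\jb\xi^{1-n}$ for all $n\ge0$ and $a$ is Lipschitz on $\R$, then $[m(D),a]$ is bounded on $L^2(\R)$, with norm at most $C_m\|a'\|_{L^\infty}$. Take $m(\xi)=\xi\arctan\xi$, rescale, and average over the dilations that make up $j_k$. This gives
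\begin{equation}\label{CM}
\|[j_k(D_y),a]\pa_yf\|_{L^2(\R)}\lesssim\|a'\|_{L^\infty}\|f\|_{L^2(\R)}.
\end{equation}

\begin{proposition}\label{st}
If $\cD f=F$, $f|_{y=\pm1}=0$ and $f(0)=0$, then $\|f\|_X\lesssim\|F\|_N$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The multiplier.}
The energy identity gives
\[
\mathcal E:=\|f\|_{L^\infty L^2}^2+\nu\|\na f\|_{L^2L^2}^2\lesssim\|F\|_N\|f\|_X.
\]
Let
\[
\beta_k(t)=\min\{1,\jb k\gamma^2\},\qquad M_k=\beta_k(J_k-2\pi),\qquad K_k=\beta_k\cG_k(f_k)+\cV_k(f_k).
\]
Since $\pa_t\beta_k\ge0$, we have $\pa_tM_k\le0$. By \eqref{visc} and the skew-symmetry of $u_L\cdot\na$,
\begin{equation}\label{ghost}
\frac d{dt}\jb{Mf,f}+\frac12\int K_k\,dk\le C\nu\|\na f\|^2+|\jb{[M,u_L\cdot\na]f,f}|+2|\jb{F,Mf}|.
\end{equation}
Lemma \ref{mult} gives $\|Mf\|_Y\lesssim\|f\|_X$. For $|k|\ge\Lambda$ we use here that $|k|\le\nu k^2$.

We have $\beta_k\ge\gamma^2$. Where $\beta_k<1$, we have $t\le T$ and $\nu^{1/3}|k|^{2/3}\le T^{-1}(T/\jb t)^{4/9}$, whose integral over $(0,T)$ is bounded. So \eqref{coer} gives
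\begin{equation}\label{XK}
\|f\|_X^2\lesssim\mathcal E+\iint K_k\,dk\,dt.
\end{equation}

\textbf{Step 2: The commutator.}
Write $k_1=k-k'$, $a=u^{(1)}_{L,k_1}$ and $\tilde a=u^{(2)}_{L,k_1}$. Up to a constant factor, the kernel of $[M,u_L\cdot\na]$ from frequency $k'$ to frequency $k$ is
\[
ik[M_k,a]-ik_1M_ka+ia(kM_k-k'M_{k'})+(M_k-M_{k'})\tilde a\pa_y+[M_{k'},\tilde a\pa_y].
\]
In operator norm on $L^2(I)$, we have $\|M_k\|\lesssim\beta_k$, and $\|\pa_kM_k\|\lesssim\beta_k/|k|$ for $k\ne0$. Hence
\[
\|kM_k-k'M_{k'}\|\lesssim|k_1|,\qquad\|M_k-M_{k'}\|\lesssim\gamma^2\jb{k_1}.
\]
For the second bound, use the size of $M$ when $|k|\le2\jb{k_1}$, and its derivative otherwise.

Since $\tilde a(\pm1)=0$, we have $|\tilde a\chi_{k'}'|\lesssim\|\pa_y\tilde a\|_{L^\infty}=|k_1|\|a\|_{L^\infty}$. Together with \eqref{CM}, this shows that $\|[M_{k'},\tilde a\pa_y]\|\lesssim|k_1|\|a\|_{L^\infty}$. The same bound holds trivially for $k[M_k,a]$ when $|k_1|\ge|k|/2$.

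It remains to treat $k[M_k,a]$ when $|k_1|<|k|/2$. Then $|k|\sim|k'|$ and $\beta_k\sim\beta_{k'}$. Let $\zeta=\xi-\xi'$. We use \eqref{jp} if $|\zeta|\le\jb\xi/2$, and $|j_k|\le2\pi$ otherwise, to get
\[
|j_k(\xi)-j_k(\xi')|\lesssim\min\{\jb\zeta,\nu^{-1/2}\}\big(\jb\xi^{-1/2}\jb{\xi'}^{-1/2}+\nu^{1/2}\big).
\]
Young's inequality, Lemma \ref{mult} and $\nu^{1/2}|k|\le\lambda_k$ now give
\begin{align*}
|k\jb{[M_k,a]f_{k'},f_k}|&\lesssim\beta_k|k|\|a\|_*\big(\|\chi_kf_{k'}\|_{H^{-1/2}}\|\chi_kf_k\|_{H^{-1/2}}+\nu^{1/2}\|f_{k'}\|\|f_k\|\big)\\
&\lesssim\ell\|a\|_*K_{k'}^{1/2}K_k^{1/2}.
\end{align*}
Integrating in $k$ and $k'$, we conclude that
\[
|\jb{[M,u_L\cdot\na]f,f}|\lesssim\ell U_3\int K_k\,dk+U_1\|f\|^2+\gamma^2U_2\|\pa_yf\|\|f\|.
\]

\textbf{Step 3: Conclusion.}
By \eqref{v3}, the first term is absorbed in \eqref{ghost}, and the time integral of the other two is $\lesssim\mathcal E$. Thus $\iint K_k\lesssim\mathcal E+\|F\|_N\|f\|_X$, and \eqref{XK} finishes the proof.
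\end{proof}

The next lemma will control the boundary corrector.

\begin{lemma}\label{corr}
If $\cD f=\nu^{1/2}h$, $f|_{y=\pm1}=0$ and $f(0)=0$, then
\[
\|f\|_X+\|\pa_yf\|_X+\|f/\rho\|_E+\|\cD\pa_yf\|_N\la\|h\|_{L^2L^2}.
\]
\end{lemma}

\begin{proof}
Let $\|h\|_{L^2L^2}=1$. The energy identity gives $\|\na f\|_{L^2(0,t;L^2)}\lesssim t^{1/2}$. Summing over dyadic time intervals and using \eqref{v1}, we get $\int U_2\|\pa_yf\|\,dt\la\e$.

Put $f_1=|D_x|^{1/3}f$. The quantity $d=\big||k|^{1/3}-|k'|^{1/3}\big|$ satisfies $d\le|k-k'|^{1/3}$ and $d|k'|\lesssim|k-k'||k'|^{1/3}$. Hence
\[
\|[|D_x|^{1/3},u_L\cdot\na]f\|\lesssim U_1\|f_1\|+U_2\|\pa_yf\|.
\]
Proposition \ref{st}, \eqref{N} and \eqref{v3} then give $\|f_1\|_X\la T^{-1}$. In particular,
\begin{equation}\label{frac}
\||D_x|^{2/3}f\|_{L^2L^2}\la T^{-1/2},\qquad\||D_x|^{1/3}\pa_yf\|_{L^2L^2}\la T^{1/2}.
\end{equation}
Using $|k'|\le|k'|^{2/3}(|k|^{1/3}+|k-k'|^{1/3})$ and \eqref{v2}, we find for every $\varphi$, with no boundary condition,
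\begin{equation}\label{cross}
\int|\jb{(1+\pa_yu_L^{(1)})\pa_xf,\varphi}|\,dt\la T^{-1/2}\||D_x|^{1/3}\varphi\|_{L^2L^2}+\|\varphi\|_{L^\infty L^2}.
\end{equation}
Testing the equation with $-\pa_y^2f$ gives
\[
\frac12\frac d{dt}\|\pa_yf\|^2+\frac\nu2\|\na\pa_yf\|^2\le\frac12\|h\|^2+|\jb{(1+\pa_yu_L^{(1)})\pa_xf,\pa_yf}|+CU_1\|\pa_yf\|^2.
\]
By \eqref{frac} and \eqref{cross}, $\|\pa_yf\|_E\la1$. The Poincar\'e and Hardy inequalities then bound $\|f\|_E$ and $\|f/\rho\|_E$.

The remaining parts of the $X$ norms are bounded by \eqref{sob}, \eqref{frac} and
\[
|k|\big(\|f_k\|^2+\|\pa_yf_k\|_{H^{-1/2}}^2\big)\lesssim|k|\|f_k\|\|\pa_yf_k\|.
\]
Finally,
\[
\cD\pa_yf=\nu^{1/2}\pa_yh-(1+\pa_yu_L^{(1)})\pa_xf-\pa_yu_L^{(2)}\pa_yf.
\]
This is bounded in $N$ by \eqref{N}, \eqref{cross} and \eqref{v3}.
\end{proof}

Write $[f]=\nu^{1/6}\||D_x|^{1/3}f\|_{L^2L^2}+\nu^{1/2}\|\pa_xf\|_{L^2L^2}$, so that $[f]\le\|f\|_E$.

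\begin{lemma}\label{prod}
Let $\phi$ vanish on the walls, and put $\Theta(\phi)=\sup_t\big(\|\phi\|_{L^\infty}+\|\pa_x\phi\|^{1/2}\|\pa_y\phi\|^{1/2}\big)$. Then
\[
\|\phi\,\pa_xf\|_N+\|\pa_x(\phi f)\|_N\lesssim\nu^{-1/2}\Theta(\phi)[f].
\]
\end{lemma}

\begin{proof}
Interpolation in $x$ gives
\[
\||D_x|^{1/2}f\|_{L^2L^2}+\|f\|_{L^2_{t,y}L^\infty_x}\lesssim\nu^{-1/4}[f].
\]
We also have $\|\phi\|_{L^\infty_y\dot H^{1/2}_x}^2\le2\|\pa_x\phi\|\|\pa_y\phi\|$. The one-dimensional bound
\[
\|\phi f\|_{\dot H^{1/2}}\lesssim\|\phi\|_{L^\infty}\|f\|_{\dot H^{1/2}}+\|f\|_{L^\infty}\|\phi\|_{\dot H^{1/2}}
\]
therefore yields $\||D_x|^{1/2}(\phi f)\|_{L^2L^2}\lesssim\nu^{-1/4}\Theta(\phi)[f]$. The same holds for a test function $\varphi$. In $\jb{\pa_xf,\phi\varphi}$ and in $\jb{\pa_x(\phi f),\varphi}$, place half a derivative on each side.
\end{proof}

\section{Estimates for the system \texorpdfstring{\eqref{Be}}{(Boue)}}\label{s4}

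\subsection{The unknowns}
Let $g$ solve
\begin{equation}\label{eg}
\cD g=-\rho^{-1}u\cdot\na\theta_L-\rho^{-1}u_e\cdot\na\theta_e-\rho^{-1}\rho'u_L^{(2)}g
\end{equation}
with zero initial and boundary data. Then $\theta_c=\theta_e-\rho g$ has zero initial and boundary data, and
\[
\cD\theta_c=\nu(2\rho'\pa_yg+\rho''g).
\]
The function $W=\Om_e+\pa_y\theta_c=\om_e-\pa_y(\rho g)$ vanishes on the walls. By \eqref{good} and $\cL\Om_L=0$,
\begin{align}
\cD W&=-u\cdot\na(\alpha_L-\Gamma\theta_L)-u_e\cdot\na\Om_e+\{q,\theta\}+\cD\pa_y\theta_c,\label{eW}\\
\cD\pa_x\theta_e&=-u\cdot\na\pa_x\theta_L-u_e\cdot\na\pa_x\theta_e+\{u^{(2)},\theta\}.\label{ex}
\end{align}
Define
\[
A=\|W\|_X,\qquad B=\|g\|_X+\|\pa_x\theta_e\|_X,\qquad S=A+B+\e^2.
\]
These are finite and continuous in $t_1$, and $A,B\to0$ as $t_1\to0$. We make the bootstrap assumption
\begin{equation}\label{boot}
A\le\kappa^{-1/8}\e^2,\qquad B\le\kappa^{1/2}\e^2,\qquad\|\om_e\|_{L^\infty L^2}\le\nu^{1/3}.
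\end{equation}
Lemma \ref{corr}, applied to $\theta_c$, gives
\begin{equation}\label{c1}
\|\theta_e\|_X+\|\theta_e/\rho\|_E+\|\cD\pa_y\theta_c\|_N\la B,\qquad\|\Om_e\|_X\le A+C\ell^CB.
\end{equation}
Interpolating between the $E$ norms of $\theta_e$ and $\pa_x\theta_e$, and using \eqref{N}, we also have
\begin{equation}\label{c2}
\|\pa_x\theta_e\|_{L^2L^2}\la T^{1/2}B,\qquad\|\pa_x\theta_e\|_N\la t_*(t_1)B.
\end{equation}

\begin{lemma}\label{we}
We have
\[
\|w_e\|_{L^\infty_tL^2_xH^1_y}+[\pa_yw_e]+\|\gamma|D_x|^{1/2}w_e\|_{L^2_{t,x}H^s_y}+\|\gamma\pa_xw_e\|_{L^2L^2}+\|\gamma w_e\|_{L^2L^\infty}\la S
\]
and
\[
\|\gamma u_e^{(2)}\|_{L^2_{t,x}L^\infty_y}\le CA+C\ell^CB.
\]
\end{lemma}

\begin{proof}
The first four terms are bounded by \eqref{A1} with $r=1$, $s$ and $\frac12$, together with \eqref{c1}. For the fifth, let $V=(\Om_e,\theta_e,\pa_x\theta_e)$. Splitting $\int\|w_{e,k}\|_{L^\infty}dk$ at $|k|=\nu$ and $|k|=\Lambda$ gives
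\[
\|w_e\|_{L^\infty}\la\nu^{1/2}\|V\|_{H^1}+\||D_x|^{1/2}w_e\|_{L^2_xH^s_y}.
\]
Finally, $u_e^{(2)}=-\pa_x\Delta_D^{-1}\Om_e-\pa_x\Delta_D^{-1}\pa_y\theta_e$. By \eqref{A2}, we estimate the first term in $H^{3/4}_y$, with no logarithmic loss, and the second in $H^s_y$.
\end{proof}

\subsection{The transport terms}

\begin{lemma}\label{react}
If $F$ is a profile, then $\|u\cdot\na F\|_{L^1L^2}\la S$. Moreover,
\[
\|\rho^{-1}u\cdot\na\theta_L\|_{L^1L^2}\la\kappa S,\qquad\|u\cdot\na\alpha_L\|_{L^1L^2}\le CcA+C\ell^C(\e^2+B+\kappa S).
\]
\end{lemma}

\begin{proof}
We have
\[
u\cdot\na F=(\Gamma\psi_L+q_e+\theta_e-tu_e^{(2)})\pa_xF+(u_L^{(2)}+u_e^{(2)})\Gamma F.
\]
We use \eqref{env}, \eqref{disp}, Proposition \ref{vel}, Lemma \ref{we} and $\gamma^{-1}\le T^{1/3}$. In $L^1L^2$, the six terms are bounded in order by
\begin{align*}
&\|\tau^{-1}\Gamma\psi_L\|_{L^2_{t,x}L^\infty_y}\|\tau\pa_xF\|_{L^2_tL^\infty_xL^2_y}\la\e^2,\\
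&\|q_e\|_{L^2L^\infty}\|\pa_xF\|_{L^2L^2}\la T^{1/3}S\,\e T^{1/2}\le\kappa S,\\
&\|\theta_e\|_{L^\infty L^2}\|\pa_xF\|_{L^1L^\infty}\la\e TB\le B,\\
&(CA+C\ell^CB)\|\gamma^{-1}t\pa_xF\|_{L^2_tL^\infty_xL^2_y}\la S,\\
&\|\rho^{-1/2}u_L^{(2)}\|_{L^1L^\infty}\|\rho^{1/2}\Gamma F\|_{L^\infty L^2}\la\e^2,\\
&\|\rho^{-1/2}u_e^{(2)}\|_{L^2_{t,k}L^\infty_y}\|\rho^{1/2}\Gamma F\|_{L^2_tL^1_kL^2_y}\la\|\pa_yu_e^{(2)}\|_{L^2L^2}\,\e T^{1/2}\la\kappa S+B.
\end{align*}
In the last line we used $\pa_yu_e^{(2)}=-\pa_xq_e-\pa_x\theta_e$ and \eqref{c2}. For $F=\alpha_L$, \eqref{free} improves the fourth line to $CcA+C\ell^CB$.

For $\rho^{-1}u\cdot\na\theta_L$, the first four lines apply to the profile $\kappa^{-1}\theta_L/\rho$. The last two are replaced by
\[
\int\Big(\|\rho^{-1}u_L^{(2)}\|_{L^1_kL^2_y}\|\Gamma\theta_L\|_{L^2_kL^\infty_y}+\|\rho^{-1}u_e^{(2)}\|\|\Gamma\theta_L\|_{L^\infty}\Big)dt\la\kappa S,
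\]
where we used \eqref{v1} and Hardy's inequality.
\end{proof}

\begin{lemma}\label{nl}
Assume \eqref{boot}. For $t\le t_1$ and every $f$,
\begin{gather}
\|\theta_e(t)\|_{L^\infty}\la\kappa t_*^{1/2}S,\qquad\nu^{-1/2}\Theta(\theta_e)\la\kappa^{1/8},\label{n1}\\
\|u_e\cdot\na f\|_N+\|\rho^{-1}\rho'u_e^{(2)}f\|_N\la\kappa^{1/8}\|f\|_E,\label{n2}\\
\|\om_e(t)\|+\|\pa_y\theta_e(t)\|\la S+t_*(B+\kappa S).\label{n3}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
(\cL+u\cdot\na)\theta_e=-\theta_e\pa_x\theta_L-w_e\cdot\na\theta_L-\Gamma\psi_L\,\pa_x\theta_L-u_L^{(2)}\Gamma\theta_L,
\]
and $\|\pa_x\theta_L\|_{L^1L^\infty}\la\kappa$. The maximum principle and Gronwall's inequality give, with norms over $(0,t)$,
\begin{align*}
\|\theta_e(t)\|_{L^\infty}\lesssim{}&\|\gamma w_e\|_{L^2L^\infty}\|\gamma^{-1}\na\theta_L\|_{L^2L^\infty}\\
&+\|\tau^{-1}\Gamma\psi_L\|_{L^2L^\infty}\|\tau\pa_x\theta_L\|_{L^2L^\infty}+\|U_2\|_{L^1}\|\Gamma\theta_L\|_{L^\infty L^\infty}.
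\end{align*}
By \eqref{v2}, $\gamma^{-1}\|\na\theta_L\|_{L^\infty}\la\kappa\tau^{-3/4}$, and $\|\tau^{-3/4}\|_{L^2(0,t)}\lesssim t_*^{1/2}$. With Lemma \ref{we}, \eqref{v1} and \eqref{v4}, the first bound in \eqref{n1} follows.

By \eqref{boot} and \eqref{c1},
\[
T^2S\lesssim\kappa^{-1/8},\qquad\|\pa_x\theta_e\|\le\kappa^{1/2}\nu^{2/3},\qquad\|\pa_y\theta_e\|\le\|\om_e\|+\|\Om_e\|\la\kappa^{-1/8}\nu^{1/3}.
\]
This gives the second bound in \eqref{n1}.

For \eqref{n2}, write $u_e\cdot\na f=w_e\cdot\na f+\theta_e\pa_xf$. The term $\theta_e\pa_xf$ is covered by Lemma \ref{prod}. By \eqref{N}, the other two terms in \eqref{n2} are $\lesssim\nu^{-1/2}\|w_e\|_{L^2L^\infty}\|f\|_E$, and
\[
\nu^{-1/2}\|w_e\|_{L^2L^\infty}\la T^{11/6}S\lesssim\kappa^{-1/8}\e T^{5/6}\le\kappa^{7/8}.
\]

Finally, apply Proposition \ref{st} on $(0,t)$ to the first equation of \eqref{Be}. We have $\om_L=\alpha_L-t_*(t_*^{-1}t\pa_x\theta_L)$, and $t_*$ is nondecreasing. So \eqref{c2}, Lemma \ref{react} and \eqref{n2} give
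\[
\|\om_e\|_X\la t_*B+(1+\kappa t_*)S+\kappa^{1/8}\|\om_e\|_X.
\]
The last term is absorbed. Since $\pa_y\theta_e=\om_e-\Om_e$, \eqref{n3} follows.
\end{proof}

\subsection{The brackets}

\begin{lemma}\label{br}
Assume \eqref{boot}. Then
\[
\|\{u^{(2)},\theta\}\|_N\la\kappa^{7/8}S+\kappa^{1/8}B,\qquad\|\{q,\theta\}\|_N\la\kappa^{1/8}S+B.
\]
\end{lemma}

\begin{proof}
We expand $\{w,\theta\}$ into four terms.

\textbf{Step 1: $\{w_L,\theta_L\}$.}
We write it as $\rho\Gamma w_L\,\pa_x(\theta_L/\rho)-\pa_xw_L\,\Gamma\theta_L$, and recall that $\Gamma u_L^{(2)}=-\pa_x\Gamma\psi_L$. Estimate the first product by \eqref{v4} and \eqref{disp}, and the second by \eqref{v1}. The $L^1L^2$ norm is $\la\kappa\e^2$.

\textbf{Step 2: $\{w_e,\theta_L\}$.}
We write it as $\pa_yw_e\,\pa_x\theta_L-\pa_xw_e\,\Gamma\theta_L+\Xi\,\pa_xw_e$. By Lemma \ref{we}, the first two terms have $L^1L^2$ norm $\la\kappa\e TS+\kappa\e T^{5/6}S\lesssim\kappa S$.

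For the third, we use the following fact. A bounded Lipschitz function of $x$, whose values are operators between two Hilbert spaces, acts boundedly on the corresponding $H^r_x$ spaces for $|r|\le1$. This is clear for $r=0,1$, and the rest follows by duality and interpolation. With \eqref{sob}, it gives for both $H=L^2_y$ and $H=H^s_y$
\[
\|\Xi\,\pa_xw_e\|_{H^{-1/2}_xH}\la\|\Xi\|_{W^{1,\infty}_xH}\||D_x|^{1/2}w_e\|_{L^2_xH^s_y}.
\]
Split a test function $\varphi$ at $|k|=1$. Use $H=L^2_y$ for the low frequencies and $H=H^s_y$ for the high frequencies. By \eqref{Xi},
\begin{align*}
\Big|\int\jb{\Xi\,\pa_xw_e,\varphi}dt\Big|&\la\kappa\|\gamma|D_x|^{1/2}w_e\|_{L^2_{t,x}H^s_y}\big(\|\varphi\|_{L^\infty L^2}+\|\gamma|D_x|^{1/2}\varphi\|_{L^2_{t,x}H^{-s}_y}\big)\\
&\la\kappa S\|\varphi\|_Y.
\end{align*}

\textbf{Step 3: $\{w_L,\theta_e\}$.}
By \eqref{v3} and \eqref{n3},
\[
\|\{u_L^{(2)},\theta_e\}\|_{L^1L^2}\la\|U_1\|_{L^1}B+\|t_*U_2\|_{L^1}S\la\kappa S.
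\]
By \eqref{v1}, \eqref{v2}, \eqref{c2} and \eqref{n3},
\[
\|\{q_L,\theta_e\}\|_{L^1L^2}\la\e T^{1/2}\,T^{1/2}B+\e S+\e T(B+\kappa S)\lesssim B+\kappa S.
\]

\textbf{Step 4: $\{w_e,\theta_e\}$.}
We write it as $\pa_x(\theta_e\pa_yw_e)-\pa_y(\theta_e\pa_xw_e)$. Since $t_*^{1/2}\le T^{1/2}\gamma$, \eqref{n1} and Lemma \ref{we} give
\begin{equation}\label{key}
\nu^{-1/2}\|\theta_e\pa_xw_e\|_{L^2L^2}\la\kappa T^2S\|\gamma\pa_xw_e\|_{L^2L^2}\la\kappa^{7/8}S.
\end{equation}
This bounds the $N$ norm of $\pa_y(\theta_e\pa_xw_e)$. By Lemma \ref{prod} and \eqref{n1},
\[
\|\pa_x(\theta_e\pa_yq_e)\|_N\la\kappa^{1/8}[\pa_yq_e]\la\kappa^{1/8}S.
\]
For the second component we use
\[
\pa_x(\theta_e\pa_yu_e^{(2)})=-\pa_x(\theta_e\pa_xq_e)-\pa_x(\theta_e\pa_x\theta_e).
\]
In $N$, the first term is $\la\kappa^{7/8}S$ by \eqref{key}, and the second is $\la\kappa^{1/8}B$ by Lemma \ref{prod}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

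\begin{proposition}\label{close}
For every $t_1>0$, we have $S\la\e^2$, $B\la\kappa^{7/8}\e^2$ and $\|\om_e\|_{L^\infty L^2}\le\nu^{1/3}$.
\end{proposition}

\begin{proof}
Assume \eqref{boot}. In \eqref{eg}, write
\[
\rho^{-1}u_e\cdot\na\theta_e=u_e\cdot\na(\theta_e/\rho)+\rho^{-1}\rho'u_e^{(2)}(\theta_e/\rho).
\]
The last term of \eqref{eg} has $L^1L^2$ norm $\lesssim\|U_1\|_{L^1}B$. Apply Proposition \ref{st} to \eqref{eg}, \eqref{ex} and \eqref{eW}. By \eqref{c1} and Lemmas \ref{react}--\ref{br},
\[
B\la\kappa^{7/8}S+\kappa^{1/8}B,\qquad A\le CcA+C\ell^C\big(\e^2+B+\kappa^{1/8}S\big).
\]
By the choice of $p$, $c_1$ and $c$, this gives $B\la\kappa^{7/8}S$, and then $S\la\e^2$. Now \eqref{n3} and $\e\le\kappa$ give
\[
\|\om_e\|_{L^\infty L^2}\la\e^2+\kappa^{7/8}T\e^2\lesssim\kappa^{7/8}\nu^{1/3}.
\]
So each bound in \eqref{boot} holds with an extra factor $\frac12$. By continuity, \eqref{boot} holds for all $t_1$.
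\end{proof}

Proposition \ref{close} and \eqref{c1} give \eqref{t2}. Since $\nu^{1/3}t|k|\le|k|^{1/3}\lambda_kt$, Lemma \ref{cou} gives $\|t\pa_x\theta_L\|\lesssim T\||D_x|^{1/3}\theta^{in}\|$. This proves \eqref{t3}.

By \eqref{c1} and Lemma \ref{we}, the error contributes $\la T^{1/3}\e^2$ to \eqref{t1}, which is less than $\nu^{1/3}$ by a power of $\nu$. For the linear part, \eqref{A1} gives
\[
\|\mathcal Mw_{L,k}\|\lesssim|k|^{1/2}\jb k^{1/2}\big(\|\alpha_{L,k}\|_{H^{-1}}+\|\Gamma\theta_{L,k}\|_{H^{-1}}+\jb k\|\theta_{L,k}\|_{H^{-1}}\big).
\]
The terms with $\alpha_L$ contribute $\lesssim\e$ to \eqref{t1}, by Lemma \ref{cou} and \eqref{coer}. Those with $\theta_L$ contribute $\la\kappa\e$, by Lemma \ref{gam} and \eqref{osc}. This proves \eqref{t1}.

For \eqref{t4}, we split the frequencies at $|k|=\max\{\nu^{1/3},\tau^{-1/2}\}$ to obtain
\[
\|\theta_L\|+\nu^{1/3}\|\om_L\|\lesssim\|e^{-\sigma\lambda_kt}n_k\|_{L^2_k}\lesssim\e\tau^{-1/4}.
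\]
Together with \eqref{t2}, this proves \eqref{t4} for $t\le4\ell/\nu$. For later times, use the energy inequalities
\[
\|\theta(t)\|\le e^{-2\nu t}\|\theta^{in}\|,\qquad\frac d{dt}\|\om\|^2+\nu\|\na\om\|^2\le\nu^{-1}\|\theta\|^2.
\]
For $t\ge4\ell/\nu$ they give $\|\theta\|+\|\om\|\lesssim\nu^{-1}e^{-\nu t}\le\nu e^{-\nu t/2}$, which suffices. The proof of Theorem \ref{th1} is complete.\qed

\section{Optimality of the temperature exponent}\label{s5}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $\phi=\phi_0(x)\rho(y)$, where $\phi_0$ is a real Schwartz function with spectrum in $1\le|k|\le2$. Normalize it so that $\|\phi\|_{H^3_xH^2_y}=\frac12$. For functions with this spectrum, $\|f\|_{\cH^3}\le2\|f\|_{H^3_xH^2_y}$.

\textbf{Step 1: One bump.}
Let $\eta=c_0\nu^{1/3}\ell^{-p}$, and let $(\om,\theta)$ be the solution with data $(0,\eta\phi)$. By Lemma \ref{gam} and $\pa_y=\Gamma-t\pa_x$, we have $\|\na\theta_L\|\lesssim\eta\jb t$. The energy identity then gives
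\[
\|\theta_L(t)\|^2\ge\eta^2\big(\|\phi\|^2-C\nu t\jb t^2\big).
\]
Take $t_0=c'T$, with $c'$ a small absolute constant. Then
\[
\|\om_L(t_0)\|=t_0\|\pa_x\theta_L(t_0)\|\gtrsim T\eta=c_0\ell^{-p}.
\]
By \eqref{t2}, $\|\om(t_0)\|\gtrsim T\eta$ once $\nu\le\nu_0$.

\textbf{Step 2: Many bumps.}
Let $n=\lfloor(M\nu^{1/3}/(2\eta))^2\rfloor\ge1$. Let $(\om_R,\theta_R)$ be the solution with data
\[
\om_R^{in}=0,\qquad\theta_R^{in}=\eta\sum_{j=1}^n\phi(x-jR,y).
\]
The translates become orthogonal as $R\to\infty$. So $\|\theta_R^{in}\|_{\cH^3}\le2n^{1/2}\eta\le M\nu^{1/3}$ for large $R$.

Keep $\nu$ and $n$ fixed. The standard energy estimates bound $(\om_R,\theta_R)$ in $L^\infty H^1\cap L^2H^2$ on $(0,t_0)$, and its time derivative in $L^2L^2$, uniformly in $R$. For each $j$, the translates $(\om_R,\theta_R)(t,x+jR,y)$ are therefore precompact in $C([0,t_0];L^2_{loc})$. Along a convergent subsequence their velocities converge weakly, so every limit is a strong solution with data $(0,\eta\phi)$. By uniqueness, the limit is $(\om,\theta)$.

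For each fixed $R'$, the windows $|x-jR|\le R'$ are disjoint when $R$ is large. Summing over these windows and then letting $R'\to\infty$, we obtain
\[
\liminf_{R\to\infty}\|\om_R(t_0)\|\ge n^{1/2}\|\om(t_0)\|\gtrsim n^{1/2}T\eta\gtrsim M.\qedhere
\]
\end{proof}

\appendix
\section{Elliptic estimates}

Fix $k\ne0$. Let $\Delta_D^{-1}$ and $\Delta_N^{-1}$ be the inverses of $\pa_y^2-k^2$ on $I$ with Dirichlet and Neumann conditions. We have $\Delta_D^{-1}\pa_y=\pa_y\Delta_N^{-1}$. So if $\psi=\Delta_D^{-1}(\Om+\pa_y\theta)$, the field $w=(q,u^{(2)})=(\pa_y\psi-\theta,-ik\psi)$ is given by
\[
q=\pa_y\Delta_D^{-1}\Om+k^2\Delta_N^{-1}\theta,\qquad u^{(2)}=-ik\Delta_D^{-1}\Om-ik\Delta_D^{-1}\pa_y\theta.
\]

\begin{lemma}
Uniformly in $k$ and $r\in[0,1]$,
\begin{gather}
\|w\|_{H^r}+\jb k^r\|w\|\lesssim\|\Om\|_{H^{r-1}}+\jb k\|\theta\|_{H^{r-1}},\label{A1}\\
\begin{gathered}
\|\Delta_D^{-1}\pa_yf\|_{H^r}+\Big\|\int_{-1}^yf\Big\|_{H^r}\lesssim\|f\|_{H^{r-1}},\qquad\|\Delta_D^{-1}f\|_{H^r}\lesssim\|\rho f\|_{H^{r-1}},\\
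\|k\Delta_D^{-1}f\|_{H^{3/4}}\lesssim|k|^{1/2}\|f\|_{H^{-3/4}},
\end{gathered}\label{A2}\\
\|q\|_{L^\infty}\lesssim\sup_z\Big|\int_{-1}^z\Om\,dy\Big|+\jb k\sup_z\Big|\int_{-1}^z\theta\,dy\Big|.\label{A3}
\end{gather}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{gather*}
\|\Delta_D^{-1}f\|_{H^2}+\jb k\|\Delta_D^{-1}f\|_{H^1}+\jb k^2\|\Delta_D^{-1}f\|\lesssim\|f\|,\\
\|\Delta_D^{-1}\pa_yf\|_{H^1}+\jb k\|\Delta_D^{-1}\pa_yf\|+k^2\|\Delta_N^{-1}f\|+|k|\|\pa_y\Delta_N^{-1}f\|\lesssim\|f\|.
\end{gather*}
These give \eqref{A1} and the first bound in \eqref{A2} for $r=1$. Applied to the adjoint operators, they give the case $r=0$. The primitive $\int_{-1}^yf$ is handled in the same way, and intermediate values of $r$ follow by interpolation.

For the weighted bound, the case $r=1$ follows from $\|\phi/\rho\|\lesssim\|\pa_y\phi\|$ for $\phi\in H^1_0$. The case $r=0$ follows by duality from $\|\phi/\rho\|_{H^1}\lesssim\|\phi\|_{H^2}$ for $\phi\in H^2\cap H^1_0$, and we interpolate again.

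The operator $(-\Delta_D)^{-1/2}$ maps $L^2$ to $H^{3/4}$ with norm $\lesssim\jb k^{-1/4}$. Composing it with its adjoint proves the last bound in \eqref{A2}.

Finally, as functions of the integration variable $y'$, the hyperbolic-function kernels of $\pa_y\Delta_D^{-1}$ and $k^2\Delta_N^{-1}$ are monotone on each side of $y'=y$. They are bounded by $1$ and $C\jb k$ respectively. Integrating by parts in $y'$ gives \eqref{A3}.
\end{proof}

\end{document}
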